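\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Cdb}{\mathbb{C}}
\newcommand{\Zdb}{\mathbb{Z}}
\newcommand{\Tdb}{\mathbb{T}}
\newcommand{\Edb}{\mathbb{E}}
\newcommand{\Pdb}{\mathbb{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\bignorm}[1]{\bigl\Vert#1\bigr\Vert}
\newcommand{\Bignorm}[1]{\Bigl\Vert#1\Bigr\Vert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\begin{document}

\title[]{Optimal variation inequalities for analytic semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Le Merdy and Xu proved that the powers of an analytic positive contraction $T$ on $L^p(\Omega)$, $1<p<\infty$, satisfy a strong $q$-variation inequality for every $q>2$. We determine all the seminorms which can replace the $q$-variation, among those that vanish on constants and do not increase under monotone changes of time. Such a seminorm $\V$ satisfies $\norm{\V((T^nx)_{n\geq0})}_p\leq C_T\norm{x}_p$ for every such $T$ if and only if it is finite on almost every Brownian path. This gives the variation inequality for Taylor's function $t^2/\log\log(1/t)$, the endpoint jump inequality with the supremum over the jump size inside the norm, and the exact order $(\log\frac{q}{q-2})^{1/2}$ of the $q$-variation constant as $q\to2$. Analyticity is necessary for each of these estimates. We also treat ergodic averages and continuous semigroups, and we prove the corresponding weak type $(1,1)$ inequalities for the averages of any Dunford--Schwartz operator.
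\end{abstract}

\maketitle

\section{Introduction.}

A variational inequality is a quantitative form of a pointwise convergence theorem: it limits the fluctuations that a sequence of functions can make on the way to its limit. Let $(\Omega,\mu)$ be a measure space and let $T$ be an operator on $L^p(\Omega)$, with $1<p<\infty$. We are concerned with the powers $T^n$ and with the averages
$$
M_n(T)=\frac1{n+1}\sum_{k=0}^nT^k,\qquad n\geq0.
$$
The fluctuations of a complex sequence $a$ are usually measured by its $q$-variation
$$
\V_q(a)=\sup_{n_0<\cdots<n_k}\Bigl(\sum_{i=1}^k|a_{n_i}-a_{n_{i-1}}|^q\Bigr)^{\frac1q},
$$
or by its number of $\tau$-jumps $N(a,\tau)$. The latter is the supremum of all $k$ for which there are indices $n_1<m_1\leq\cdots\leq n_k<m_k$ with $|a_{m_i}-a_{n_i}|>\tau$ for each $i$.

For $q>2$, $L^p$-estimates of $\V_q$ are due to L\'epingle \cite{Le} for martingales, and to Bourgain \cite{B} and Jones, Kaufman, Rosenblatt and Wierdl \cite{JKRW} for the averages of a measure preserving transformation. Le Merdy and Xu \cite{LMX2} extended them to the averages of any positive contraction, and more generally of any contractively regular operator. Their main theorem states that if such an operator is analytic, that is, $\sup_nn\norm{T^n-T^{n-1}}<\infty$, then
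\begin{equation}\label{1LMX}
\bignorm{\V_q\bigl((T^nx)_{n\geq0}\bigr)}_p\leq C_{T,q}\norm{x}_p,\qquad 2<q<\infty.
\end{equation}
A lattice valued version was obtained by Hong and Ma \cite{HM}.

The estimate (\ref{1LMX}) fails for $q=2$, and the standard substitute at this endpoint is a jump inequality
\begin{equation}\label{1Out}
\sup_{\tau>0}\bignorm{\tau N\bigl((x_n)_n,\tau\bigr)^{\frac12}}_p\leq C\norm{x}_p.
\end{equation}
It holds when $(x_n)$ is the martingale generated by $x$ or its sequence of classical ergodic averages \cite{PX,B,JKRW,JSW}. Mirek, Stein and Zorin-Kranich \cite{MSZ} proved it for $x_n=(Q^*)^nQ^nx$ with $Q$ doubly stochastic. Recently Langowski, Mirek, Wright and Wr\'obel \cite{LMWW} proved it on $L^2$ for monotone sequences of positive selfadjoint sub-Markovian operators. In another direction, Zorin-Kranich \cite{ZK} obtained L\'epingle's inequality with a constant of order $(q-2)^{-1/2}$, by a method which allows $t^q$ to be replaced by $t^2/\log^{1+\varepsilon}(1/t)$. He suggested that the function $t^2/\log\log(1/t)$, found by Taylor \cite{T} for Brownian motion, might be admissible for martingales. He also noted that the constant cannot grow more slowly than $(\log\frac q{q-2})^{1/2}$.

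The purpose of this paper is to find exactly how far (\ref{1LMX}) can be strengthened. We call $\V$ a variational seminorm if it is a seminorm on finite sequences which vanishes on constants and does not increase when terms are deleted or repeated. Let $(B_t)_{t\geq0}$ be a standard real Brownian motion and set
$$
\beta(\V)=\Edb\,\V\bigl((B_t)_{0\leq t\leq1}\bigr).
$$
Our main result, Theorem \ref{4Main}, says that any analytic contractively regular operator satisfies
\begin{equation}\label{1Main}
\bignorm{\V\bigl((T^nx)_{n\geq0}\bigr)}_p\leq C_T\,\beta(\V)\,\norm{x}_p,\qquad x\in L^p(\Omega),
\end{equation}
with a constant independent of $\V$. Conversely, for the lazy random walk on $\Zdb$, the best constant is comparable to $\beta(\V)$ for every $\V$ (Theorem \ref{5Sharp}). So the admissible seminorms are precisely those which are finite on Brownian paths.

Three special cases of (\ref{1Main}) are worth stating. The first concerns the variation associated with a Young function $\psi(t)\sim t^2/(2\log\log(1/t))$, $t\to0$:
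\begin{equation}\label{1Psi}
\bignorm{\V_\psi\bigl((T^nx)_{n\geq0}\bigr)}_p\leq C_T\norm{x}_p.
\end{equation}
The second gives the dependence on $q$ in (\ref{1LMX}):
\begin{equation}\label{1q}
\bignorm{\V_q\bigl((T^nx)_{n\geq0}\bigr)}_p\leq C_T\Bigl(\log\frac q{q-2}\Bigr)^{\frac12}\norm{x}_p,\qquad 2<q\leq3.
\end{equation}
Both are sharp. The third improves (\ref{1Out}) by letting the jump size depend on the point:
\begin{equation}\label{1In}
\Bignorm{\sup_{\tau>0}\tau N\bigl((T^nx)_{n\geq0},\tau\bigr)^{\frac12}}_p\leq C_T\norm{x}_p.
\end{equation}
A power bounded operator satisfying any of these estimates, or (\ref{1LMX}), must be analytic (Proposition \ref{5Ritt}).

Without analyticity, the same estimates hold for $M_n(T)$. To our knowledge they are new even when $T$ comes from a measure preserving transformation. They also hold for martingales, which confirms the suggestion of \cite{ZK} in the unweighted case. For averages we reach the endpoint $p=1$ as well: if $T$ is a contraction on both $L^1(\Omega)$ and $L^\infty(\Omega)$, then
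\begin{equation}\label{1Weak}
\mu\bigl\{\V\bigl((M_n(T)x)_{n\geq0}\bigr)>\lambda\bigr\}\leq C\beta(\V)\,\frac{\norm{x}_1}\lambda,\qquad\lambda>0.
\end{equation}
For $\V_q$ and measure preserving transformations this is in \cite{JKRW}. For general $T$ it seems to be new already for $\V_q$. The dilation argument of \cite{LMX2} does not give it, because conditional expectations are unbounded on weak $L^1$.

Several steps of the proof follow known lines. Passing from Brownian motion to martingales by embedding goes back to Monroe \cite{Mo} and L\'epingle \cite{Le}; see also \cite{FV}. The comparison of averages with dyadic martingales comes from \cite{B,JKRW}, and the passage from averages to powers through square functions comes from \cite{LMX2}. In the last three papers the error terms are estimated by the $2$-variation, which we cannot use for a general $\V$. Its place is taken by two deterministic lemmas, proved in Section 2 together with the martingale case. Section 3 deals with averages and Section 4 with analytic operators. Section 5 contains the two converse statements and the proof of (\ref{1Weak}), which uses the fractional obstacle decomposition of Ouyang, Spector and Stockdale \cite{OSS}. The estimates (\ref{1Psi})--(\ref{1In}) are derived in Section 6.

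\bigskip
A word on notation. The letter $C$ denotes an absolute constant and $C_p$ a constant depending only on $p$; both may change from line to line. We write $A\asymp A'$ if $C^{-1}A\leq A'\leq CA$. The unit circle is denoted by $\Tdb$. Seminorms are applied pointwise to families of functions. For families indexed by $t>0$ we always use versions which are continuous in $t$ almost everywhere.

\medskip
\section{Preliminaries on variational seminorms.}

A \emph{variational seminorm} is a function $\V$ from the finite complex sequences into $[0,\infty)$ with the following two properties.
\begin{itemize}
\item[(V1)] On each $\Cdb^{n+1}$, $\V$ is a seminorm which vanishes on constant sequences.
\item[(V2)] $\V(a_{n_0},\ldots,a_{n_k})\leq\V(a_0,\ldots,a_n)$ whenever $0\leq n_0\leq\cdots\leq n_k\leq n$.
\end{itemize}
For a family indexed by a totally ordered set, $\V$ is defined as the supremum over finite subfamilies. For a continuous path it suffices to use a countable dense set of times, so there is no measurability issue. Writing $a_i=a_{\min(i,k)}+a_{\max(i,k)}-a_k$, we get
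\begin{equation}\label{2Sub}
\V(a_0,\ldots,a_n)\leq\V(a_0,\ldots,a_k)+\V(a_k,\ldots,a_n).
\end{equation}

The variable $Z=\V((B_t)_{0\leq t\leq1})$ is a seminorm of a Gaussian process. By Fernique's theorem and the equivalence of Gaussian moments \cite[Section 3.1]{LT}, it is almost surely finite if and only if $\beta(\V)=\Edb Z<\infty$, and
\begin{equation}\label{2Fer}
\norm{Z}_p\leq C_p\,\beta(\V).
\end{equation}
The reversed seminorm $(a_0,\ldots,a_n)\mapsto\V(a_n,\ldots,a_0)$ has the same constant $\beta$, since $(B_{1-t}-B_1)_{0\leq t\leq 1}$ is a Brownian motion.

\emph{In Sections 2--4, $\V$ is a variational seminorm with $\beta=\beta(\V)<\infty$.} For a finite interval $I$ of integers, put
$$
\norm{h}_{v^1(I)}=|h_{\min I}|+\sum_{n,n+1\in I}|h_{n+1}-h_n|.
$$

\begin{lemma}\label{2Block}
Let $h$ be a finite or infinite sequence whose index set is partitioned into finite intervals $I_1<I_2<\cdots$. Then
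$$
\V(h)\leq C\beta\Bigl(\sum_i\norm{h}_{v^1(I_i)}^2\Bigr)^{\frac12}.
$$
\end{lemma}

\begin{proof}
We may assume that there are finitely many intervals, say $r$. We first show that
\begin{equation}\label{2l2}
\V(a)\leq C\beta\norm{a}_{\ell^2}
\end{equation}
for any finite sequence $a$. By splitting $a$ into four parts and normalizing, we may suppose that $a_n\geq0$ and $\sum a_n^2=1$. Divide $[0,1]$ into consecutive closed intervals of lengths $a_0^2,a_1^2,\ldots$. Let $t_n$ be the first time at which $B$ attains its maximum over the interval of index $n$. Then $t_0\leq t_1\leq\cdots$ and $\Edb B_{t_n}=\sqrt{2/\pi}\,a_n$. Jensen's inequality and (V2) give
$$
\sqrt{2/\pi}\ \V(a)\leq\Edb\,\V\bigl((B_{t_n})_n\bigr)\leq\beta,
$$
which proves (\ref{2l2}).

On $I_i$, the sequence $h$ is a convex combination of sequences $z_i1_{[k,\infty)}$ with $k\in I_i$ and $|z_i|=\norm{h}_{v^1(I_i)}$. Multiplying the weights, we write $h$ as a convex combination of sequences which have this form on every $I_i$. Each of them is obtained from some $(0,z_1,0,z_2,\ldots,0,z_r)$ by deleting and repeating terms. The result follows from (V2) and (\ref{2l2}).
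\end{proof}

The step sequences used above are multiples of the atoms of the space $U^2$ of Koch and Tataru \cite{KT}. In the next lemma the partition is chosen according to the sequence.

\begin{lemma}\label{2Key}
For any complex numbers $h_0,\ldots,h_L$,
$$
\V(h_0,\ldots,h_L)\leq C\beta\Bigl(|h_L|^2+\sum_{n<L}|h_n|\,|h_{n+1}-h_n|\Bigr)^{\frac12}.
$$
\end{lemma}

\begin{proof}
Set $h_{L+1}=0$. We partition $\{0,\ldots,L\}$ from left to right. If $t_i$ is the first index not yet used, let $I_i\subset\{0,\ldots,L\}$ be the longest interval starting at $t_i$ such that
$$
\sum_{n,n+1\in I_i}|h_{n+1}-h_n|\leq\tfrac12|h_{t_i}|.
$$
Then $\norm{h}_{v^1(I_i)}\leq\frac32|h_{t_i}|$, and $|h_n|\geq\frac12|h_{t_i}|$ on $I_i$. Moreover $\sum_{n\in I_i}|h_{n+1}-h_n|\geq\frac12|h_{t_i}|$. This follows from maximality if $L\notin I_i$, and from $h_{L+1}=0$ otherwise. Hence
$$
\norm{h}_{v^1(I_i)}^2\leq9\sum_{n\in I_i}|h_n|\,|h_{n+1}-h_n|,
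$$
and Lemma \ref{2Block} applies.
\end{proof}

It follows that any infinite sequence $y$ satisfies
\begin{equation}\label{2Sob}
\V(y)\leq C\beta\Bigl(\sum_{n\geq0}\frac{|y_n|^2}{n+1}+\sum_{n\geq0}(n+1)|y_{n+1}-y_n|^2\Bigr)^{\frac12}.
\end{equation}
Indeed, if the right hand side is finite, then $y_L\to0$ along a subsequence, and we use Lemma \ref{2Key} and Cauchy--Schwarz. In the same way, applying the lemma to finer and finer subdivisions of compact intervals, we get
\begin{equation}\label{2SobC}
\V(y)\leq C\beta\Bigl(\int_0^\infty\bigl(|y(t)|^2+|ty'(t)|^2\bigr)\frac{dt}t\Bigr)^{\frac12},\qquad y\in C^1(0,\infty).
\end{equation}

\bigskip
We next extend L\'epingle's inequality to $\V$.

\begin{proposition}\label{2Mart}
Let $1<p<\infty$. Any martingale or reversed martingale $(f_n)_{n\geq0}$ on a probability space satisfies
$$
\bignorm{\V\bigl((f_n)_{n\geq0}\bigr)}_p\leq C_p\,\beta\,\sup_n\norm{f_n}_p.
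$$
\end{proposition}

\begin{proof}
By monotone convergence we may consider a finite sequence $f_0,\ldots,f_L$. Reversing $\V$ if necessary, we may assume that it is a martingale, and then that it is real with $f_0=0$. We use Monroe's embedding theorem \cite{Mo}. It provides a Brownian motion $B$ relative to a filtration $(\mathcal F_t)$ and finite stopping times $\sigma_0\leq\cdots\leq\sigma_L=\sigma$ such that $(B_{\sigma_n})_n$ has the law of $(f_n)_n$ and $(B_{\min(t,\sigma)})_t$ is uniformly integrable. By the Burkholder--Davis--Gundy and Doob inequalities, $\norm{\sigma^{1/2}}_p\leq C_p\norm{f_L}_p$. So it suffices to prove that
\begin{equation}\label{2BDG}
\bignorm{\V\bigl((B_t)_{0\leq t\leq\sigma}\bigr)}_p\leq C_p\,\beta\,\norm{\sigma^{1/2}}_p.
\end{equation}

Fix $\varepsilon>0$. For $k\geq0$ let $s_k=2^k\varepsilon$ and
$$
w_k=1_{\{\sigma>s_k\}}\V\bigl((B_t)_{s_k\leq t\leq s_{k+1}}\bigr),\qquad W_k=w_0+\cdots+w_k,
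$$
with $W_{-1}=0$. By (\ref{2Sub}),
$$
\V\bigl((B_t)_{0\leq t\leq\sigma}\bigr)\leq\V\bigl((B_t)_{0\leq t\leq\varepsilon}\bigr)+\sup_kW_k.
$$
The first term on the right has norm at most $C_p\beta\sqrt\varepsilon$. Independence of increments, scaling and (\ref{2Fer}) give
$$
\Edb(w_k\,|\,\mathcal F_{s_k})=\beta s_k^{1/2}1_{\{\sigma>s_k\}},\qquad
\Edb w_k^p\leq C_p\beta^ps_k^{p/2}\,\Pdb(\sigma>s_k).
$$
Now $W_k^p-W_{k-1}^p\leq C_p(w_kW_{k-1}^{p-1}+w_k^p)$, and $W_{k-1}$ is $\mathcal F_{s_k}$-measurable. Taking expectations and summing the geometric series over $k\leq K$, we obtain
$$
\Edb W_K^p\leq C_p\Bigl(\beta\,\Edb\bigl(\sigma^{1/2}W_K^{p-1}\bigr)+\beta^p\,\Edb\sigma^{p/2}\Bigr).
$$
Since $W_K\in L^p$, H\"older's inequality yields $\norm{W_K}_p\leq C_p\beta\norm{\sigma^{1/2}}_p$. Letting $K\to\infty$ and $\varepsilon\to0$ proves (\ref{2BDG}).
\end{proof}

\medskip
\section{Variational seminorms of ergodic averages.}

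Let $1<p<\infty$. An operator $R$ between two $L^p$-spaces is \emph{contractively regular} if $\norm{\sup_k|Rx_k|}_p\leq\norm{\sup_k|x_k|}_p$ for all finite families $(x_k)$. Positive contractions have this property. For such an $R$ and any Banach space $X$, the operator $R\otimes I_X$ is a contraction between the Bochner spaces; see \cite[Section 3]{LMX2}. Taking for $X$ the quotient of $(\Cdb^{L+1},\V)$ by the null space of $\V$, we have
\begin{equation}\label{3Reg}
\norm{\V(Rx_0,\ldots,Rx_L)}_p\leq\norm{\V(x_0,\ldots,x_L)}_p.
\end{equation}

\begin{theorem}\label{3Main}
If $T$ is contractively regular on $L^p(\Omega)$, $1<p<\infty$, then
$$
\bignorm{\V\bigl((M_n(T)x)_{n\geq0}\bigr)}_p\leq C_p\,\beta(\V)\,\norm{x}_p,\qquad x\in L^p(\Omega).
$$
\end{theorem}

The essential case is the shift $(sc)(u)=c(u-1)$ on $\ell^p(\Zdb)$. For a finite interval $I\subset\Zdb$ let $m_I=|I|^{-1}1_I$, so that $M_{n-1}(s)c=m_{[0,n)}*c$. We need a square function estimate of a standard type, with control of the constant.

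\begin{lemma}\label{3CZ}
Let $l\geq0$ be an integer. For $j\geq0$, let $k_j\colon\Zdb\to\Cdb$ be supported in $[-2^{j+1},2^{j+1}]$, with
$$
\sum_uk_j(u)=0,\qquad\norm{k_j}_1\leq2,\qquad\norm{k_j-sk_j}_1\leq2^{l-j+2}.
$$
Then $\bignorm{(\sum_j|k_j*c|^2)^{1/2}}_p\leq C_p(l+1)\norm{c}_p$ for any $c\in\ell^p(\Zdb)$.
\end{lemma}

\begin{proof}
For $0<|\theta|\leq\pi$, the assumptions give
$$
|\widehat{k_j}(\theta)|\leq C\min\bigl\{2^j|\theta|,\ 1,\ 2^l(2^j|\theta|)^{-1}\bigr\}.
$$
Hence $\sum_j|\widehat{k_j}(\theta)|^2\leq C(l+1)$, which settles the case $p=2$. Next, for any integer $v\neq0$,
$$
\sum_{|u|>2|v|}\sum_j|k_j(u-v)-k_j(u)|\leq\sum_{j\,:\,2^{j+1}>|v|}\min\{4,2^{l-j+2}|v|\}\leq C(l+1).
$$
Thus the $\ell^2$-valued kernel $(k_j)_j$ has H\"ormander constant at most $C(l+1)$. By the Hilbert space valued Calder\'on--Zygmund theorem (see \cite[II.5]{S1}; it holds equally on $\Zdb$), the norm on $\ell^p$ is at most $C_p$ times the sum of this constant and the norm on $\ell^2$.
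\end{proof}

\begin{proof}[Proof of Theorem \ref{3Main}]
Let $c\in\ell^p(\Zdb)$. We begin with the averages of dyadic length. Fix $K\geq0$. For $0\leq v<2^K$ and $0\leq j\leq K$, let $E_j^v$ be the operator of averaging over the intervals $v+[i2^j,(i+1)2^j)$, $i\in\Zdb$. On each interval of generation $K$, the sequence $(E_j^vc)_{j\leq K}$ is a reversed martingale. So Proposition \ref{2Mart} gives
$$
\bignorm{\V\bigl((E_j^vc)_{j\leq K}\bigr)}_p\leq C_p\beta\norm{c}_p.
$$
The mean of $E_j^vc$ over $v$ is $F_j*c$, where $F_j=m_{[0,2^j)}*m_{(-2^j,0]}$. By convexity, $(F_j*c)_{j\leq K}$ satisfies the same estimate. The kernels $m_{[0,2^j)}-F_j$ satisfy the assumptions of Lemma \ref{3CZ} with $l=0$. Using (\ref{2l2}) and letting $K\to\infty$, we conclude that
\begin{equation}\label{3Long}
\bignorm{\V\bigl((m_{[0,2^j)}*c)_{j\geq0}\bigr)}_p\leq C_p\beta\norm{c}_p.
\end{equation}

The other lengths are handled by a Rademacher--Menshov decomposition; compare \cite{LL}. For $1\leq l\leq j$ and $0\leq i<2^l$, set
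$$
I_{j,l,i}=2^j+[i2^{j-l},(i+1)2^{j-l}),\qquad k_{j,l,i}=m_{I_{j,l,i}}-m_{[0,2^j)}.
$$
Let $2^j\leq n<2^{j+1}$. By the binary expansion of $n$, the interval $[2^j,n)$ is the disjoint union of the $I_{j,l,i-1}$ over the pairs $(l,i)$ such that $i$ is odd and $n\in I_{j,l,i}$. Since
$$
m_{[0,n)}-m_{[0,2^j)}=\frac1n\bigl(1_{[2^j,n)}-(n-2^j)m_{[0,2^j)}\bigr),
$$
we get
\begin{equation}\label{3Dec}
m_{[0,n)}*c=m_{[0,2^j)}*c+\sum_{l\geq1}h_n^l.
\end{equation}
Here $h_n^l=2^{-l}(2^j/n)\,k_{j,l,i-1}*c$ if $l\leq j$ and $n\in I_{j,l,i}$ with $i$ odd, and $h_n^l=0$ otherwise.

Fix $l$. The sequence $(h_n^l)_{n\geq1}$ vanishes on $[1,2^l)$, and the intervals $I_{j,l,i}$ partition the remaining indices. On each of them, $n\mapsto2^j/n$ has $v^1$-norm at most $2$. By Lemma \ref{2Block},
$$
\V\bigl((h_n^l)_{n\geq1}\bigr)\leq C\beta\,2^{-l}\Bigl(\sum_{i<2^l}S_{l,i}^2\Bigr)^{\frac12},
\qquad S_{l,i}=\Bigl(\sum_{j\geq l}|k_{j,l,i}*c|^2\Bigr)^{\frac12}.
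$$
Lemma \ref{3CZ} gives $\norm{S_{l,i}}_p\leq C_p(l+1)\norm{c}_p$. With $r=\min(p,2)$, it follows that
$$
\bignorm{\V\bigl((h_n^l)_{n\geq1}\bigr)}_p
\leq C\beta\,2^{-l}\Bigl(\sum_{i<2^l}\norm{S_{l,i}}_p^r\Bigr)^{\frac1r}
\leq C_p\beta\,(l+1)2^{-l(1-1/r)}\norm{c}_p.
$$
This is summable in $l$. Together with (\ref{3Long}), (\ref{3Dec}) and (V2), it proves the theorem for $s$.

We pass to a general $T$ by dilation and transference, as in \cite{LMX2}. By \cite{AS,CRW,Pe}, we can write $T^k=QU^kJ$ for all $k\geq0$. Here $U$ is an invertible isometry of some $L^p(\widehat\Omega)$, and $J,Q,U,U^{-1}$ are contractively regular. In view of (\ref{3Reg}), it suffices to treat $U$. Let $z\in L^p(\widehat\Omega)$ and $K,L\geq1$. For $\omega\in\widehat\Omega$, put $c_\omega(u)=(U^{-u}z)(\omega)$ if $-K-L<u\leq0$, and $c_\omega(u)=0$ otherwise. Then
$$
[M_n(s)c_\omega](-i)=[U^iM_n(U)z](\omega),\qquad0\leq i<K,\quad 0\leq n\leq L.
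$$
Applying (\ref{3Reg}) to $U^{-i}$, and then the estimate for $s$ to each $c_\omega$, we obtain
\begin{align*}
K\bignorm{\V\bigl((M_n(U)z)_{n\leq L}\bigr)}_p^p
&\leq\sum_{i=0}^{K-1}\bignorm{\V\bigl((U^iM_n(U)z)_{n\leq L}\bigr)}_p^p\\
&\leq(C_p\beta)^p(K+L)\norm{z}_p^p.
\end{align*}
It remains to divide by $K$, and to let $K\to\infty$ and then $L\to\infty$.
\end{proof}

For a strongly continuous semigroup $T=(T_t)_{t\geq0}$, let $M_t(T)=\frac1t\int_0^tT_v\,dv$.

\begin{corollary}\label{3Cont}
If $(T_t)_{t\geq0}$ is a strongly continuous semigroup of contractively regular operators on $L^p(\Omega)$, then
$$
\bignorm{\V\bigl((M_t(T)x)_{t>0}\bigr)}_p\leq C_p\,\beta(\V)\,\norm{x}_p,\qquad x\in L^p(\Omega).
$$
\end{corollary}

\begin{proof}
For each $t>0$, the Riemann sums $M_{\lfloor t/\varepsilon\rfloor}(T_\varepsilon)x$ converge in norm to $M_t(T)x$ as $\varepsilon\to0$. So Theorem \ref{3Main} gives the estimate on any finite set of times. Monotone convergence extends it to all rational times. This suffices because $M_t(T)x$ has a version which is continuous in $t$ \cite[VIII.7]{DS}.
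\end{proof}

\medskip
\section{Analytic operators and semigroups.}

A power bounded operator $T$ is \emph{analytic} if $\sup_{n\geq1}n\norm{T^n-T^{n-1}}<\infty$. By \cite{Ly,NZ}, this is equivalent to the Ritt condition
\begin{equation}\label{4Ritt}
\sup_{|\zeta|>1}\bignorm{(\zeta-1)(\zeta-T)^{-1}}<\infty.
\end{equation}
Put $\Delta_n^m=T^n(T-I)^m$. In this section, $\lesssim$ allows a constant depending on $T$, $p$ and $m$, but neither on $x$ nor on $\V$. In the proof of the main theorem, analyticity enters only through the following result of Le Merdy and Xu \cite{LMX1}, stated as Proposition 4.1 in \cite{LMX2}.

\begin{proposition}\label{4SF}
Let $T$ be analytic and contractively regular on $L^p(\Omega)$, $1<p<\infty$. For any integer $m\geq1$, the function
$$
G_m(x)=\Bigl(\sum_{n\geq0}(n+1)^{2m-1}|\Delta_n^mx|^2\Bigr)^{\frac12}
$$
satisfies $\norm{G_m(x)}_p\lesssim\norm{x}_p$.
\end{proposition}

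\begin{theorem}\label{4Main}
Let $T$ be analytic and contractively regular on $L^p(\Omega)$, $1<p<\infty$. For any variational seminorm $\V$ with $\beta(\V)<\infty$,
$$
\bignorm{\V\bigl((T^nx)_{n\geq0}\bigr)}_p\lesssim\beta(\V)\,\norm{x}_p,\qquad x\in L^p(\Omega).
$$
For any integer $m\geq1$, the same estimate holds for $(n^m\Delta_n^mx)_{n\geq0}$.
\end{theorem}

\begin{proof}
Let $y_n=T^nx-M_n(T)x$. Summation by parts gives
$$
y_n=\frac1{n+1}\sum_{k<n}(k+1)\Delta_k^1x,\qquad\hbox{hence}\qquad
y_{n+1}-y_n=\Delta_n^1x-\frac{y_{n+1}}{n+1}.
$$
By the first identity and Cauchy--Schwarz,
$$
\sum_{n\geq0}\frac{|y_n|^2}{n+1}\leq\sum_{k\geq0}(k+1)^2|\Delta_k^1x|^2\sum_{n>k}\frac1{(n+1)^2}\leq G_1(x)^2.
$$
The second identity then yields $\sum_n(n+1)|y_{n+1}-y_n|^2\leq6\,G_1(x)^2$. So (\ref{2Sob}) gives the pointwise bound
$$
\V\bigl((T^nx)_{n\geq0}\bigr)\leq\V\bigl((M_n(T)x)_{n\geq0}\bigr)+C\beta\,G_1(x).
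$$
The first assertion follows from Theorem \ref{3Main} and Proposition \ref{4SF}.

For $m\geq1$, take instead $y_n=n^m\Delta_n^mx$. Then
$$
|y_{n+1}-y_n|\leq(n+1)^m|\Delta_n^{m+1}x|+m(n+1)^{m-1}|\Delta_n^mx|.
$$
Hence $\V(y)\lesssim\beta\,(G_m(x)+G_{m+1}(x))$ by (\ref{2Sob}), and Proposition \ref{4SF} applies again.
\end{proof}

The same argument works in continuous time.

\begin{corollary}\label{4Cont}
Let $(T_t)_{t\geq0}$ be a bounded analytic semigroup of contractively regular operators on $L^p(\Omega)$, $1<p<\infty$. For any integer $m\geq0$,
$$
\bignorm{\V\bigl((t^m\partial_t^mT_tx)_{t>0}\bigr)}_p\lesssim\beta(\V)\,\norm{x}_p,\qquad x\in L^p(\Omega).
$$
\end{corollary}

\begin{proof}
By \cite[p.~72]{S2}, $T_tx$ has a version which is real analytic in $t>0$. Put $z_m(t)=t^m\partial_t^mT_tx$. The negative generator has a bounded $H^\infty$ functional calculus of angle less than $\frac\pi2$ by \cite[Prop.~2.2]{LMX1}. By \cite[Section 6]{CDMY}, the functions
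$$
g_m=\Bigl(\int_0^\infty|z_m(t)|^2\,\frac{dt}t\Bigr)^{\frac12},\qquad m\geq1,
$$
therefore satisfy $\norm{g_m}_p\lesssim\norm{x}_p$. Since $tz_m'=mz_m+z_{m+1}$, the case $m\geq1$ follows from (\ref{2SobC}).

For $m=0$, let $y(t)=T_tx-M_t(T)x=\frac1t\int_0^tz_1(v)\,dv$. Then $ty'=z_1-y$, and $\int_0^\infty|y(t)|^2\frac{dt}t\leq g_1^2$ by Cauchy--Schwarz and Fubini. Thus $\V(y)\leq C\beta g_1$, and we conclude by Corollary \ref{3Cont}.
\end{proof}

\medskip
\section{Converse statements and the endpoint $p=1$.}

We now show that the assumption on $\V$ and the analyticity assumption are both needed in Theorem \ref{4Main}. We then turn to integrable functions.

\medskip
{\it 5.1. Necessity of the Brownian condition}

\smallskip
Testing on lacunary trigonometric sums is a familiar way of disproving $2$-variation inequalities; see e.g.\ \cite{JW} for such negative results. It applies to every variational seminorm.

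\begin{theorem}\label{5Sharp}
Let $(\nu_n)_{n\geq0}$ be probability measures on $\Zdb$ such that $\widehat{\nu_n}(\theta)\to0$ for every sufficiently small $\theta>0$. Let $\V$ be any variational seminorm and let $1<p<\infty$. If
$$
\bignorm{\V\bigl((\nu_n*c)_{n\geq0}\bigr)}_p\leq K\norm{c}_p,\qquad c\in\ell^p(\Zdb),
$$
then $\beta(\V)\leq C_pK$.
\end{theorem}

\begin{proof}
Fix an integer $R\geq1$ and $\varepsilon>0$. Starting from $n_0=0$, we choose alternately $\theta_k>0$ small and $n_k>n_{k-1}$ large, so that $\pi,\theta_1,\ldots,\theta_R$ are rationally independent and
$$
\bigl|\widehat{\nu_{n_j}}(\theta_k)-1_{\{k>j\}}\bigr|<\varepsilon,\qquad0\leq j\leq R,\quad1\leq k\leq R.
$$
Let $c(u)=\sum_ke^{i\theta_ku}$. For each $n$, as the integer $D$ tends to infinity,
$$
\bignorm{\nu_n*(c1_{[0,D)})-(\nu_n*c)1_{[0,D)}}_p\leq R\sum_v\nu_n(v)\bigl(2\min(|v|,D)\bigr)^{\frac1p}=o(D^{\frac1p}).
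$$
Apply the assumption to $c1_{[0,D)}$, divide by $D^{1/p}$ and let $D\to\infty$. Weyl's equidistribution theorem gives
$$
\Bignorm{\V\Bigl(\Bigl(\sum_{k=1}^R\widehat{\nu_{n_j}}(\theta_k)\zeta_k\Bigr)_{0\leq j\leq R}\Bigr)}_p
\leq K\Bignorm{\sum_{k=1}^R\zeta_k}_p\leq C_pK\sqrt R,
$$
where the $\zeta_k$ are independent and uniformly distributed on $\Tdb$. Let $\varepsilon\to0$ and put $S_j=\zeta_1+\cdots+\zeta_j$. Since $(S_R-S_j)_j$ and $(S_j)_j$ have the same seminorm, we get
$$
\Edb\,\V(S_0,\ldots,S_R)\leq C_pK\sqrt R.
$$
Now take $R=2^dr$, keep only the indices divisible by $r$, and let $r\to\infty$. By the central limit theorem and Fatou's lemma,
$$
\Edb\,\V\bigl((B_{j2^{-d}}+iB'_{j2^{-d}})_{0\leq j\leq2^d}\bigr)\leq C_pK,
$$
where $B'$ is an independent copy of $B$. Jensen's inequality removes $B'$, and the result follows as $d\to\infty$.
\end{proof}

The theorem applies to the averages $M_n(s)$. It also applies to the powers of the lazy random walk $T=\frac14(s^{-1}+2I+s)$, whose symbol is $\cos^2(\theta/2)$. This positive contraction is analytic on every $\ell^p(\Zdb)$, $1<p<\infty$; see \cite[Section 6]{LMX2}. Combining with Theorems \ref{3Main} and \ref{4Main}, we obtain the characterization announced in the introduction.

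\begin{corollary}\label{5Char}
Let $1<p<\infty$. For a variational seminorm $\V$, the following are equivalent.
\begin{itemize}
\item[(i)] $\V((B_t)_{0\leq t\leq1})<\infty$ almost surely.
\item[(ii)] The map $x\mapsto\V((T^nx)_{n\geq0})$ is bounded for every analytic contractively regular operator $T$ on an $L^p$-space.
\item[(iii)] This map is bounded for the lazy random walk on $\ell^p(\Zdb)$.
\item[(iv)] The map $x\mapsto\V((M_n(T)x)_{n\geq0})$ is bounded for every contractively regular operator $T$ on an $L^p$-space.
\end{itemize}
\end{corollary}

\medskip
{\it 5.2. Necessity of analyticity}

\smallskip
Palai and Ray \cite{PR} showed that (\ref{1LMX}) does not extend to the classes of Ritt type operators whose peripheral spectrum may contain a point other than $1$. In fact (\ref{1LMX}) forces the full Ritt condition on each individual operator. The assumption on $\V$ below is satisfied by $\V_q$ for $q<\infty$, and by the other seminorms of Section 6.

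\begin{proposition}\label{5Ritt}
Let $\V$ be a variational seminorm with $\V(0,1,0,1,\ldots)=\infty$. If $T$ is power bounded on $L^p(\Omega)$ and $\norm{\V((T^nx)_{n\geq0})}_p\leq K\norm{x}_p$ for all $x$, then $T$ is analytic.
\end{proposition}

\begin{proof}
Let $M=\sup_n\norm{T^n}$. We claim that for some $\delta>0$,
\begin{equation}\label{5Low}
\norm{(z-T)x}_p\geq\delta\,|1-z|\,\norm{x}_p,\qquad z\in\Tdb,\quad x\in L^p(\Omega).
\end{equation}
Otherwise there are $z_i\in\Tdb\setminus\{1\}$ and unit vectors $x_i$ with $\norm{(z_i-T)x_i}_p=o(|1-z_i|)$. Choose integers $1\leq d_i\leq\pi/|1-z_i|$ with ${\rm Re}\,z_i^{d_i}\leq0$. Passing to a subsequence, we may assume that $z_i^{d_i}\to w\neq1$. We have $\norm{T^nx_i-z_i^nx_i}_p\leq Mn\norm{(z_i-T)x_i}_p$, so that $\norm{T^{kd_i}x_i-w^kx_i}_p\to0$ for each $k\geq0$. Hence $\V((w^k)_{k\geq0})\leq K$. Both $1$ and $w$ are cluster values of $(w^k)$, so $|1-w|\,\V(0,1,0,1,\ldots)\leq K$. This contradiction proves (\ref{5Low}).

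Let $\zeta=\rho z$ with $\rho>1$ and $z\in\Tdb$. By the Neumann series, $\zeta-T$ is invertible and $(\rho-1)\norm{x}_p\leq M\norm{(\zeta-T)x}_p$. Then (\ref{5Low}) gives $\delta|1-z|\norm{x}_p\leq(1+M)\norm{(\zeta-T)x}_p$. Since $|\zeta-1|\leq\rho-1+|1-z|$, we obtain (\ref{4Ritt}).
\end{proof}

\medskip
{\it 5.3. The weak type $(1,1)$ inequality}

\smallskip
A \emph{Dunford--Schwartz operator} is a linear operator on $L^1(\Omega)+L^\infty(\Omega)$ which is contractive on both $L^1(\Omega)$ and $L^\infty(\Omega)$. It is contractively regular on $L^2(\Omega)$; see \cite[Section 3]{LMX2}.

\begin{theorem}\label{5Weak}
Let $T$ be a Dunford--Schwartz operator and let $\V$ be a variational seminorm with $\beta(\V)<\infty$. Then
$$
\mu\bigl\{\V\bigl((M_n(T)x)_{n\geq0}\bigr)>\lambda\bigr\}\leq C\beta(\V)\,\frac{\norm{x}_1}\lambda,\qquad x\in L^1(\Omega),\quad\lambda>0.
$$
\end{theorem}

We will write $x=g+(I-T)^{1/2}u$, where $g$ is bounded and $u$ has small support. This is the classical filling scheme, run for a fractional power. Its use as a substitute for the Calder\'on--Zygmund decomposition is due to Ouyang, Spector and Stockdale \cite{OSS}. Abstract versions appear in \cite{CJLL,He}, with a fixed point construction in \cite{He}. The additional point here is that the averages of the second term can only decrease slowly, which allows us to apply Lemma \ref{2Key}.

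\begin{proof}[Proof of Theorem \ref{5Weak}]
If $\beta(\V)=0$, then $\V=0$ by (\ref{2l2}). So we may assume that $\beta(\V)=1$.

\smallskip
\emph{Reductions.} It suffices to prove the estimate for $(M_n(T)x)_{n\leq L}$, uniformly in $L$. That estimate is preserved when these $L+1$ functions converge in $L^1$. Given $\varepsilon>0$, choose an operator $E$ of averaging over finitely many disjoint sets of finite positive measure, vanishing off their union, such that $\norm{ET^kx-T^kx}_1<\varepsilon$ for $k\leq L$. Then $\norm{(ET)^kEx-T^kx}_1\leq(k+1)\varepsilon$ for $k\leq L$. We may thus assume that $\Omega$ is finite and that $T$ is a matrix, with entries $t_{ij}=|t_{ij}|\zeta_{ij}$, $\zeta_{ij}\in\Tdb$. The formula
$$
\widetilde TF(i,z)=\sum_j|t_{ij}|\,F(j,\zeta_{ij}z)
$$
defines a positive Dunford--Schwartz operator on $\Omega\times\Tdb$, where $\Tdb$ has its normalized measure. For $F(i,z)=zx(i)$ we have $\widetilde T^kF(i,z)=z\,T^kx(i)$. So it suffices to treat positive operators. Splitting $x$ into four parts, we may also assume that $x\geq0$. Finally, replacing $T$ by $\rho T$ and letting $\rho\uparrow1$, we may assume that $T$ has norm less than $1$ on $L^1$.

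\smallskip
\emph{The decomposition.} Write
$$
(1-z)^{-\frac12}=\sum_{k\geq0}c_kz^k,\qquad1-(1-z)^{\frac12}=\sum_{k\geq1}a_kz^k,
$$
and put $c_k=0$ for $k<0$. For $k\geq0$ we have $c_k=4^{-k}\binom{2k}k\asymp(k+1)^{-1/2}$. For $k\geq1$,
\begin{equation}\label{5Coef}
a_k=c_{k-1}-c_k=\frac{c_{k-1}}{2k}\asymp k^{-\frac32},\qquad a_k-a_{k+1}=\frac{3a_k}{2k+2}\asymp k^{-\frac52}.
\end{equation}
Since $\sum a_k=1$, the operator $P=\sum_{k\geq1}a_kT^k$ is positive and has norm less than $1$ on $L^1$. By the contraction principle, there is a nonnegative $u\in L^1$ such that $u=(x+Pu-\lambda)_+$. Set
$$
g=\min(x+Pu,\lambda)=x+Pu-u,\qquad b=x-g=(I-P)u.
$$
Then $0\leq g\leq\lambda$ and $\norm{g}_1\leq\norm{x}_1$. Theorem \ref{3Main} with $p=2$ gives
\begin{equation}\label{5Good}
\mu\bigl\{\V\bigl((M_n(T)g)_{n\geq0}\bigr)>\lambda\bigr\}\leq C\lambda^{-2}\norm{g}_2^2\leq C\lambda^{-1}\norm{x}_1.
\end{equation}
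Let
$$
\Omega_0=\{u>0\}\cup\bigl\{\sup_nM_n(T)x>\lambda\bigr\}.
$$
We have $g=\lambda$ on $\{u>0\}$. Together with the maximal ergodic inequality \cite[VIII.6]{DS}, this gives $\mu(\Omega_0)\leq C\lambda^{-1}\norm{x}_1$. In view of (\ref{5Good}), it remains to show that
\begin{equation}\label{5Bad}
\V\bigl((M_n(T)b)_{n\geq0}\bigr)\leq C\lambda\qquad\hbox{a.e. outside }\Omega_0.
\end{equation}

\smallskip
\emph{Proof of (\ref{5Bad}).} From now on, all functions are evaluated at a point outside $\Omega_0$. Discarding a null set, we have there $\sum_kT^ku<\infty$ and
\begin{equation}\label{5Off}
u=0,\qquad Pu\leq\lambda,\qquad|M_n(T)b|\leq\lambda,\qquad T^nb\geq-\lambda
\end{equation}
for all $n\geq0$. For $n\geq1$, define
$$
r_n=\sum_{k>n}a_kT^ku,\qquad h_n=M_{n-1}(T)b+r_n.
$$
The sequence $(r_n)$ is nonincreasing with values in $[0,\lambda]$. Hence $\V((r_n))\leq C\lambda$ by Lemma \ref{2Block}, and $|h_n|\leq2\lambda$. We must show that $\V((h_n))\leq C\lambda$.

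Since $(1+\cdots+z^{n-1})(1-z)^{1/2}=(1-z^n)(1-z)^{-1/2}$ and $u=0$ at our point,
$$
h_n=\sum_{k\geq1}\gamma_{n,k}T^ku,\qquad\gamma_{n,k}=\frac{c_k-c_{k-n}}n+a_k1_{\{k>n\}}.
$$
If $n\leq k/2$, then $\gamma_{n,k}=a_k-\frac1n\sum_{i=k-n+1}^ka_i$, so $|\gamma_{n,k}|\leq Cnk^{-5/2}$ by (\ref{5Coef}). If $k/2<n\leq k$, then $|\gamma_{n,k}|\leq2c_{k-n}/k+a_k$. If $n>k$, then $\gamma_{n,k}=c_k/n$. Each of these three ranges contributes at most $Ck^{-3/2}$ to $\sum_n|\gamma_{n,k}|/n$. Therefore
\begin{equation}\label{5L1}
\sum_{n\geq1}\frac{|h_n|}n\leq C\sum_{k\geq1}a_kT^ku=C\,Pu\leq C\lambda.
\end{equation}

Next, $M_n(T)b-M_{n-1}(T)b=(T^nb-M_{n-1}(T)b)/(n+1)$. So (\ref{5Off}) gives the one-sided bound
\begin{equation}\label{5One}
h_n-h_{n+1}\leq\frac{2\lambda}{n+1}+(r_n-r_{n+1}).
\end{equation}
Put $H_n=h_n|h_n|$. The $h_n$ are real, the increments of $H$ and $h$ have the same sign, and
$$
\tfrac12(|h_n|+|h_{n+1}|)\,|h_{n+1}-h_n|\leq|H_{n+1}-H_n|\leq(|h_n|+|h_{n+1}|)\,|h_{n+1}-h_n|.
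$$
The upper bound, (\ref{5One}) and (\ref{5L1}) yield
$$
\sum_{n\geq1}(H_n-H_{n+1})_+\leq4\lambda\sum_{n\geq1}\frac{|h_n|}n+4\lambda r_1\leq C\lambda^2.
$$
Since $|H_n|\leq4\lambda^2$, it follows that $\sum_n|H_{n+1}-H_n|\leq C\lambda^2$. The lower bound now gives $\sum_n|h_n||h_{n+1}-h_n|\leq C\lambda^2$. Thus $\V((h_n))\leq C\lambda$ by Lemma \ref{2Key}.
\end{proof}

\begin{remark}
One cannot replace $M_n(T)$ by $T^n$ in Theorem \ref{5Weak}, even if $T$ is analytic on $L^p$ for all $1<p<\infty$. By Ornstein's example \cite{O}, the weak type maximal inequality already fails for the powers of the square of some selfadjoint Markov operator.
\end{remark}

\medskip
\section{Examples and consequences.}

We now exhibit seminorms which are finite on Brownian paths. The results are stated for the powers of an analytic operator. Their upper estimates hold equally for the families in Proposition \ref{2Mart}, Theorem \ref{3Main} and Corollaries \ref{3Cont} and \ref{4Cont}.

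Let $\varphi$ be a Young function, that is, a convex increasing bijection of $[0,\infty)$. The formula
$$
\V_\varphi(a)=\inf\Bigl\{c>0\,:\,\sup_{n_0<\cdots<n_k}\sum_{i=1}^k\varphi\bigl(|a_{n_i}-a_{n_{i-1}}|/c\bigr)\leq1\Bigr\}
$$
defines a variational seminorm. Consider the Young function
$$
\psi(t)=\int_0^t\frac{v\,dv}{\log\log(e^e+1/v)}\ \asymp\ \frac{t^2}{\log\log(e^e+1/t)}.
$$
It is equivalent to $t^2/(2\log\log(1/t))$ as $t\to0$. Taylor's theorem \cite{T} states that almost surely
\begin{equation}\label{6Taylor}
\lim_{\delta\to0}\ \sup\sum_i\psi\bigl(|B_{t_i}-B_{t_{i-1}}|\bigr)=1,
\end{equation}
the supremum being taken over the subdivisions of $[0,1]$ with mesh at most $\delta$.

\begin{corollary}\label{6Psi}
Any analytic contractively regular operator on $L^p(\Omega)$, $1<p<\infty$, satisfies (\ref{1Psi}). If $\varphi$ is a Young function with $\varphi(t)/\psi(t)\to\infty$ as $t\to0$, the corresponding estimate for $\V_\varphi$ fails for the lazy random walk on $\ell^p(\Zdb)$.
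\end{corollary}

\begin{proof}
A subdivision of $[0,1]$ has at most $1/\delta$ intervals longer than $\delta$, and its other intervals belong to a subdivision of mesh at most $\delta$. So the sums in (\ref{6Taylor}) are almost surely bounded over all subdivisions. By convexity of $\psi$, this gives $\V_\psi((B_t)_{t\leq1})<\infty$ almost surely, and Theorem \ref{4Main} applies. For $\varphi$ as in the statement, $\varphi(t/c)/\psi(t)\to\infty$ for every $c>0$. Hence $\V_\varphi((B_t)_{t\leq1})=\infty$ almost surely by (\ref{6Taylor}), and we use Corollary \ref{5Char}.
\end{proof}

\begin{corollary}\label{6q}
Any analytic contractively regular operator on $L^p(\Omega)$, $1<p<\infty$, satisfies (\ref{1q}). For the lazy random walk on $\ell^p(\Zdb)$, this order of growth as $q\to2$ is exact.
\end{corollary}

\begin{proof}
By Theorems \ref{4Main} and \ref{5Sharp}, it suffices to show that
$$
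\beta(\V_q)\asymp\Bigl(\log\frac q{q-2}\Bigr)^{\frac12},\qquad2<q\leq3.
$$
Put $\varepsilon=q-2$. For $y>1$ we have $\log\log y\leq\log(1/\varepsilon)+y^\varepsilon$. Taking $y=e^e+1/t$, we get
$$
t^q\leq C\Bigl(\log\frac q{q-2}\Bigr)\psi(t),\qquad0\leq t\leq\psi^{-1}(1).
$$
If $\V_\psi(a)\leq1$, all increments of $a$ have modulus in this range. Hence $\V_q\leq C(\log\frac q{q-2})^{1/2}\,\V_\psi$, which gives the upper bound.

The lower bound is the observation from \cite{ZK} mentioned in the introduction. By Qian \cite[Thm.~2.1]{Q}, there is $c>0$ such that $\V_2((B_{j/n})_{j\leq n})^2\geq c\log\log n$ with probability tending to $1$. On such a sequence $\V_2\leq n^{1/2-1/q}\,\V_q$ by H\"older's inequality. For $q$ close to $2$ we take $n=\lfloor e^{1/\varepsilon}\rfloor$. For the other values of $q$ we use $\beta(\V_q)\geq\Edb|B_1|$.
\end{proof}

\begin{corollary}\label{6Jump}
Any analytic contractively regular operator on $L^p(\Omega)$, $1<p<\infty$, satisfies (\ref{1In}).
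\end{corollary}

\begin{proof}
Let $\mathcal J(a)=\sup_{\tau>0}\tau N(a,\tau)^{1/2}$, and consider the variational seminorm
$$
\V_{2,\infty}(a)=\sup_{k\geq1}\ \sup_{n_0<\cdots<n_k}\ k^{-\frac12}\sum_{i=1}^k|a_{n_i}-a_{n_{i-1}}|.
$$
Any $k$ successive jumps are among the increments of a subsequence with at most $2k$ terms, so $\mathcal J\leq\sqrt2\,\V_{2,\infty}$. Conversely, the $i$-th largest increment of any subsequence is at most $\mathcal J(a)/\sqrt i$, so $\V_{2,\infty}\leq2\mathcal J$. By Theorem \ref{4Main}, it suffices to check that $\mathcal J(B)<\infty$ almost surely, for $B$ restricted to $[0,1]$.

Given $\tau>0$, let $\sigma_0=0$ and $\sigma_{i+1}=\inf\{t>\sigma_i:|B_t-B_{\sigma_i}|=\tau/2\}$. If $t<t'$ and $|B_{t'}-B_t|>\tau$, then $(t,t']$ contains some $\sigma_i$. The variables $(\sigma_{i+1}-\sigma_i)/\tau^2$ are positive and independent, with a common law which does not depend on $\tau$. With $\gamma=\Edb e^{-\sigma_1/\tau^2}<1$, we get
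$$
\Pdb\bigl(N(B,\tau)\geq n\bigr)\leq\Pdb(\sigma_n\leq1)\leq e^{1/\tau^2}\gamma^n.
$$
Choose an integer $D$ with $e\gamma^D<1$. By the Borel--Cantelli lemma, almost surely $N(B,2^{-j})\leq D4^j$ for all large $j$. Since $N(B,\tau)$ is nonincreasing in $\tau$ and vanishes for large $\tau$, we obtain $\mathcal J(B)<\infty$.
\end{proof}

By Theorem \ref{5Weak}, each of $\V_\psi$, $\V_q$ for $q>2$, and $\mathcal J$ also satisfies a weak type $(1,1)$ inequality along the averages of any Dunford--Schwartz operator. We finish with a class of analytic semigroups for which this endpoint holds without averaging. The Poisson semigroup subordinated to $(T_t)_{t\geq0}$ is given by
$$
P_t=\int_0^\infty f(v)\,T_{vt^2}\,dv,\qquad f(v)=(4\pi)^{-\frac12}v^{-\frac32}e^{-\frac1{4v}}.
$$

\begin{corollary}
Let $(T_t)_{t\geq0}$ be a semigroup of Dunford--Schwartz operators which is strongly continuous on $L^1(\Omega)$, and let $\V$ be a variational seminorm with $\beta(\V)<\infty$. Then
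$$
\mu\bigl\{\V\bigl((P_tx)_{t>0}\bigr)>\lambda\bigr\}\leq C\beta(\V)\,\frac{\norm{x}_1}\lambda,\qquad x\in L^1(\Omega),\quad\lambda>0,
$$
and the same estimate holds for $(M_t(T)x)_{t>0}$.
\end{corollary}

\begin{proof}
The estimate for the averages follows from Theorem \ref{5Weak} by the approximation used for Corollary \ref{3Cont}. Integration by parts gives
$$
P_tx=-\int_0^\infty vf'(v)\,M_{vt^2}(T)x\,dv,
$$
and $\int_0^\infty v|f'(v)|\,dv<\infty$. For each $v$, the map $t\mapsto vt^2$ is increasing. Hence $\V((P_tx)_{t>0})\leq C\,\V((M_t(T)x)_{t>0})$ almost everywhere.
\end{proof}

\end{document}
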